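\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[A short proof of the Darbar--Das variance formulas]{A short proof of the Darbar--Das formulas for the variance of multiplicative functions in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Darbar and Das evaluated the variance in short intervals of a class of multiplicative functions $f(n)=\sum_{d^k\mid n}h(d)$. We give a short proof of their main theorems. The spacing of reduced fractions replaces the counting of points on binary forms, and very short intervals need no separate treatment. Our ranges contain theirs and are often larger. For cube-free integers, the exponent of the admissible length rises from $0.605\ldots$ to $7/10$.
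\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

If a multiplicative function $f$ has a mean value, one expects to see nearly the same mean in most intervals $(x,x+H]$. The typical deviation is measured by
\[
\Var_f(X;H):=\frac1X\int_X^{2X}|\Delta(x)|^2\,dx,\qquad
\Delta(x):=\sum_{x<n\le x+H}f(n)-\frac HX\sum_{n\le X}f(n).
\]
We study this quantity for functions resembling the indicator $\mu_k$ of the $k$-free integers. Three earlier works lead up to ours.

\subsubsection*{Work of Hall}
Hall \cite{Hall} showed that the variance of the square-free integers is asymptotic to a constant times $H^{1/2}$ when $H\to\infty$ and $H\le X^{2/9-\epsilon}$. Avdeeva \cite{Av} and Gorodetsky, Mangerel and Rodgers \cite{GMR} carried the asymptotic over to $k$-free and $B$-free integers.

\subsubsection*{Work of Gorodetsky, Matom\"aki, Radziwi{\l}{\l} and Rodgers}
In \cite{GMRR} Hall's exponent was raised to $6/11$, and to $2/3$ on the Lindel\"of hypothesis. The sum $\mu_2(n)=\sum_{d^2\mid n}\mu(d)$ is split there according to the size of $d$. Small $d$ are treated by Fourier series and Diophantine approximation, and large $d$ by Dirichlet polynomials.

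\subsubsection*{Work of Darbar and Das}
Darbar and Das \cite{DD} extended this to the class described in Section~\ref{sec:results}. For $k\ge3$ their treatment of small $d$ needs uniform bounds for the number of solutions of Thue inequalities, which they draw from work of Schmidt, Gy\H{o}ry and Heath-Brown. The cases $k=1$ and $k=2$ each require a different count. A second method, based on correlations of $f$, covers $H\le X^\epsilon$.

Our purpose is to prove the main theorems of \cite{DD} by one short argument for all $k$ and all lengths $H$ in question. We first state what it gives in the basic example.

\subsection{The variance of $k$-free integers}

\begin{corollary}\label{cor}
Let $k\ge2$, let $\epsilon>0$ be sufficiently small, and put $\theta_k=\frac{k(4k-5)}{(k-1)(4k+3)}$. For $2\le H\le X^{\theta_k-\epsilon}$,
\[
\Var_{\mu_k}(X;H)=\frac{2k\,\zeta(\frac1k-1)}{1-k}\prod_p\Big(1-\frac1p\Big)\Big(1+\frac1p-\frac2{p^k}\Big)H^{\frac1k}
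+O\Big(H^{\frac1k-\frac{\epsilon}{3(k+1)}}\Big).
\]
On the Lindel\"of hypothesis, $\theta_k$ may be replaced by $k/(k+1)$.
\end{corollary}

\begin{remark}
For $k=2,3,4$ we have $\theta_k=\frac6{11},\frac7{10},\frac{44}{57}$, and $\theta_k\to1$ as $k\to\infty$. The corresponding exponents in \cite{DD} are $\frac6{11}$, $0.605\ldots$, $0.657\ldots$, with limit $0.773\ldots$.
\end{remark}

\section{Variance for the class of Darbar and Das}\label{sec:results}

\subsection{The class of multiplicative functions}
Let $k\ge1$ be an integer, let $\alpha\ge0$ satisfy $k+\alpha>3/2$, and let $\beta\in\mathbb C\setminus\{0\}$. We consider
\begin{equation}\label{eq:size}
f(n)=\sum_{d^k\mid n}h(d),\qquad\text{where } h(d)\ll_\eta d^{-\alpha+\eta}\text{ for every }\eta>0.
\end{equation}
We write $f\in\mathcal F_{\alpha,\beta,k}$ if, in addition, either
\begin{itemize}
\item[(M)] $h(d)=\mu(d)r(d)d^{-\alpha}$ with $r$ multiplicative, or
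\item[(G)] $h(d)=r(d)d^{-\alpha}$ with $r$ completely multiplicative,
\end{itemize}
and $r(p)=\pm\beta$ for all but finitely many primes $p$. The bound in \eqref{eq:size} is taken as a property of the class throughout \cite{DD}. It is automatic in case (M), and in case (G) it says that $|r(p)|\le1$ for all $p$.

\subsubsection*{Exponents of short intervals}
Define $\theta=\theta(k,\alpha)$ by the following table. Each theorem below holds unconditionally with the first value, and on the Lindel\"of hypothesis with the second.
\[
\renewcommand{\arraystretch}{2.2}
\begin{array}{c|c|c}
 &\text{unconditional}&\text{Lindel\"of}\\ \hline
0\le\alpha<\frac12&\dfrac{k(4k+8\alpha-5)}{(4k+3)(k+2\alpha-1)}&\dfrac{k}{k+1}\\
\frac12<\alpha<1&\dfrac{3k-2+2\alpha}{3k+4-4\alpha}&\dfrac{k}{k+2-2\alpha}\\
\alpha\ge1&1&1
\end{array}
\]
These values are at least as large as the exponents $e,g,\widehat e,\widehat g$ of \cite{DD}; see Section~\ref{sec:compare}.

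\subsection{Main results}
The next three theorems contain Theorems 2.1, 2.2 and 2.3 of \cite{DD}, respectively. The constants $\lambda_j$ and the series $V(H)$ are defined in Section~\ref{sec:param}.

\begin{theorem}\label{thm1}
Let $f\in\mathcal F_{\alpha,\beta,k}$ with $0\le\alpha<1/2$, $\beta\in\mathbb Z\setminus\{0\}$ and $k\ge2$. Let
\begin{equation}\label{eq:eps}
0<\epsilon<(1-2\alpha)\min\Big\{\frac3{10},\frac9{3+k\beta^2}\Big\}.
\end{equation}
Put $\delta_{2,\epsilon}=\epsilon/8$, and $\delta_{k,\epsilon}=\epsilon/(3k+3)$ for $k\ge3$. Then, for $2\le H\le X^{\theta-\epsilon}$,
\[
\Var_f(X;H)=H^{\frac{1-2\alpha}k}\sum_{0\le j<\beta^2}\lambda_j(\log H)^{\beta^2-1-j}+O\Big(H^{\frac{1-2\alpha}k-\delta_{k,\epsilon}}\Big).
\]
\end{theorem}

\begin{theorem}\label{thm2}
Let $f\in\mathcal F_{\alpha,\beta,k}$ with $0\le\alpha<1/2$, $\beta\in\mathbb C\setminus\{0\}$ and $k\ge2$. Fix $\epsilon>0$ and an integer $N\ge0$. Then, for $2\le H\le X^{\theta-\epsilon}$,
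\[
\Var_f(X;H)=H^{\frac{1-2\alpha}k}(\log H)^{|\beta|^2-1}\bigg(\sum_{0\le j\le N}\frac{\lambda_j}{(\log H)^j}+O\Big(\frac1{(\log H)^{N+1}}\Big)\bigg).
\]
\end{theorem}

\begin{theorem}\label{thm3}
Let $f$ satisfy \eqref{eq:size} with $\alpha>1/2$ and $k\ge1$, and fix $\epsilon>0$. Then, for $2\le H\le X^{\theta-\epsilon}$,
\[
\Var_f(X;H)=V(H)+O\big(H^{-\epsilon/(16k)}\big).
\]
\end{theorem}

The theorems also hold if $\Delta$ is centred at $H\sum_d h(d)d^{-k}$, the second normalization used in \cite{DD}.

\begin{remark}
The main term in Theorem~\ref{thm1} is the residue reached in \cite[Lemmas 7.1 and 7.2]{DD}. The expansion of that residue in \cite[Section 3]{DD} contains misprints. In particular, the leading constant printed there is $k^{\beta^2}\lambda_0$. For $\mu_k$, our value $\lambda_0$ agrees with \cite[Theorem 1]{GMRR} and \cite[Proposition 1.9]{GMR}.
\end{remark}

\begin{remark}
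For $k=2$ and $\alpha>19/162$, the exponent in \cite[Theorem 2.1]{DD} exceeds $29/50$, which is the limit of the large-divisor estimate \cite[Proposition 4.3(a)]{DD} used to prove it. The weight $W$ in Section~\ref{sec:large} lets us cover this part of the range too.
\end{remark}

\subsection{Essence of the proof}
We keep the division into small and large $d$ from \cite{GMRR}. For small $d$, the problem is to control near-coincidences between the frequencies $n_1/d_1^k$ and $n_2/d_2^k$. Fix $n_1$, $n_2$ and $(d_1,d_2)$. Reduced fractions are well spaced, so the ratios of the two frequencies are well spaced as well. Only the two ratios nearest to $1$ need a further bound, and for them it is enough that a non-zero integer has absolute value at least $1$. This argument, Lemma~\ref{lem:space}, replaces all the point counting in \cite{DD}. Removing a common divisor and then using the spacing of fractions is the idea of the spacing lemma of Fouvry and Iwaniec \cite{FI}. Gaps between fractions also appear in Chan's work \cite{Chan} on the variance of square-full numbers.

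For large $d$ we combine Plancherel's theorem, large values and the fourth moment of $\zeta$, as in \cite{GMRR}. We take level sets of the zeta factor instead of the Dirichlet polynomial. The large value estimate then has a short direct proof, and the conditional and unconditional cases come from one inequality. Van der Corput's bounds for $\zeta$ suffice in place of Bourgain's.

We divide the two ranges at a positive power of $X$ even when $H$ is bounded. Losses of $X^\eta$ are therefore harmless, and no discrete variance is needed. The outcome is that $\Var_f(X;H)$ is close to a series $V(H)$ that does not depend on $X$. Multiplicativity is used only to evaluate $V(H)$, through the Mellin integral that goes back to Hall \cite{Hall}.

\subsection{Organization of the paper}
Section~\ref{sec:param} fixes notation and lists the textbook estimates we use. Section~\ref{sec:prep} states three propositions, which are proved in Sections~\ref{sec:small}--\ref{sec:main} and combined in Section~\ref{sec:proofs}. The appendix compares the exponents, and checks the numerical bound \eqref{eq:eps} in one remaining case.

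\section{Parameters and classical estimates}\label{sec:param}

The letter $\eta$ denotes an arbitrarily small positive number, which may change from line to line. Implied constants may depend on $h,k,\alpha,\epsilon,\eta$ and $N$. We write $e(x)=e^{2\pi ix}$, $s=\sigma+it$, $\|u\|^2=\frac1X\int_X^{2X}|u(x)|^2dx$, and
\[
\rho=\frac{1-2\alpha}k,\qquad\gamma=\frac{1-\alpha}k,\qquad q=k+2\alpha-1=k+1-2k\gamma,\qquad m=|\beta|^2.
\]
We set $\tau=1/4$ in unconditional statements, and $\tau=0$ on the Lindel\"of hypothesis.

\subsection*{The main term}
Let $\Phi(y)=\{y\}-\{y\}^2$ and
\begin{equation}\label{eq:V}
V(H):=\sum_{g\ge1}G(g)\,\Phi\Big(\frac H{g^k}\Big),\qquad
G(g):=\sum_{(a,b)=1}\frac{h(ga)\overline{h(gb)}}{(ab)^k}\ll g^{-2\alpha+\eta}.
\end{equation}
In cases (M) and (G), respectively,
\[
G(g)=|h(g)|^2\prod_{p\nmid g}\Big(1+\frac{2\Re h(p)}{p^k}\Big),\qquad
G(g)=|h(g)|^2\prod_p\frac{p^{2k}-|h(p)|^2}{|p^k-h(p)|^2}.
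\]
So for real $h$, the series $V(H)$ is the quantity $c_{h,k}(H)$ of \cite{DD}. In both cases, comparing Euler products gives
\begin{equation}\label{eq:euler}
\sum_{g\ge1}G(g)g^{2\alpha-w}=\zeta(w)^mB(w).
\end{equation}
The Dirichlet series $B(w)=\sum b_nn^{-w}$ converges absolutely for $\Re w>1/2$, since its Euler factors are $1+O(p^{-k-\alpha}+p^{-2\Re w})$. For $\alpha<1/2$ we define $\lambda_j$ by expanding at $s=\rho$:
\begin{equation}\label{eq:F}
F(s):=\frac{2\zeta(s-1)}{s(s-1)}\,\zeta(ks+2\alpha)^mB(ks+2\alpha)=\sum_{j\ge0}F_j\,(s-\rho)^{j-m},\qquad
\lambda_j:=\frac{F_j}{\Gamma(m-j)}.
\end{equation}
In particular, $\lambda_0=\dfrac{2\zeta(\rho-1)B(1)}{\rho(\rho-1)k^m\Gamma(m)}$.

\subsection*{Classical estimates}
Let $\ell(\sigma)$ be the infimum of those $c$ for which $\zeta(\sigma+it)\ll t^c$ as $t\to\infty$. The function $\ell$ is convex, with $\ell(1)=0$, $\ell(\sigma)=\frac12-\sigma+\ell(1-\sigma)$, $\ell(\frac12)\le\frac16$ and $\ell(\frac57)\le\frac1{14}$ \cite[\S5.1 and Theorem 5.14]{Titch}. Hence
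\begin{equation}\label{eq:ell}
\ell(1-\gamma)\le\max\Big\{\frac\gamma4,\frac{8\gamma-1}{18}\Big\}\le\frac\gamma3\qquad(0\le\gamma\le\tfrac12).
\end{equation}
On the Lindel\"of hypothesis the left side is $0$. For $L,T\ge1$ and fixed $\frac12\le\sigma<1$ we have
\begin{gather}
\int_{-T}^T|\zeta(\sigma+it)|^4dt\ll T^{1+\eta},\label{eq:fourth}\\
\int_{-T}^T\Big|\sum_{L<d\le2L}a_dd^{-ikt}\Big|^2dt\ll(L+T)\sum_d|a_d|^2,\label{eq:mvt}\\
K(t):=\sum_{L<d\le2L}d^{-ikt}\ll\frac L{1+|t|}+|t|^{1/2}.\label{eq:K}
\end{gather}
For the first two, see \cite[\S\S7.5--7.6]{Titch} and \cite[Theorem 6.1]{Mon}. The third is the first derivative test when $k|t|\le L$, and the second derivative test otherwise \cite[Theorems 2.1 and 2.2]{GK}.

\section{Preparation for proving the main theorems}\label{sec:prep}

In the first two propositions we assume only \eqref{eq:size}, with $0\le\alpha<1$ and $k+\alpha>3/2$. Thus $0<\gamma\le1/2$. Let $1\le H\le X$ and $1\le D\le X^{1/k}$. Put
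\[
E_d(x)=\Big\{\frac x{d^k}\Big\}-\Big\{\frac{x+H}{d^k}\Big\},\qquad\Delta_D(x)=\sum_{d\le D}h(d)E_d(x),
\]
and let $V_D(H)$ be the mean of $|\Delta_D|^2$ over a period.

\begin{proposition}\label{prop:small}
We have $\|\Delta_D\|^2=V_D(H)+O(X^\eta\mathcal E_1)$, where
\[
\mathcal E_1:=D^{2-2\alpha}\big(H/X+X^{-1/k}\big).
\]
Moreover, $\big(\sqrt{V(H)}-\sqrt{V_D(H)}\,\big)^2\ll HD^{-q+\eta}$.
\end{proposition}

\begin{proposition}\label{prop:large}
We have $\|\Delta-\Delta_D\|^2\ll X^\eta\mathcal E_2$, where
\[
\mathcal E_2:=HD^{\tau-q}+H^{2\gamma}(H/X)^{1-2\ell(1-\gamma)}.
\]
\end{proposition}

\begin{proposition}\label{prop:main}
Let $f\in\mathcal F_{\alpha,\beta,k}$ with $\alpha<1/2$, and let $H\ge2$.
\begin{itemize}
\item[(a)] If $m$ is an integer and $\kappa=3/(3+k\max\{3,m-1\})$, then
\[
V(H)=H^\rho\sum_{0\le j<m}\lambda_j(\log H)^{m-1-j}+O\big(H^{\rho(1-\kappa)+\eta}\big).
\]
\item[(b)] For every $m>0$ and every integer $N\ge0$,
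\[
V(H)=H^\rho\sum_{0\le j\le N}\lambda_j(\log H)^{m-1-j}+O\big(H^\rho(\log H)^{m-2-N}\big).
\]
\end{itemize}
\end{proposition}

\section{Proof of Proposition \ref{prop:small}}\label{sec:small}

\subsection{Spacing of reduced fractions}
For real $\xi_1\ne\xi_2$ put
\[
\omega(\xi_1,\xi_2)=\min\bigg\{1,\ \frac1{X|\xi_1-\xi_2|},\ \frac{H|\xi_1\xi_2|^{1/2}}{X|\xi_1-\xi_2|}\bigg\}.
\]

\begin{lemma}\label{lem:space}
Let $n_1,n_2$ be non-zero integers, let $Y\ge1$, and write $\xi_i=n_i/d_i^k$. Uniformly in $n_1$ and $n_2$,
\[
\sum_{\substack{d_1d_2\le Y\\ \xi_1\ne\xi_2}}\omega(\xi_1,\xi_2)\ll\big(H/X+X^{-1/k}\big)Y\log2Y.
\]
\end{lemma}

\begin{proof}
If $n_1n_2<0$, each term is at most $H/X$, and there are $O(Y\log 2Y)$ terms. So let $n_1n_2>0$. Fix $g=(d_1,d_2)$ and write $d_1=ga$, $d_2=gb$, so that $(a,b)=1$ and $ab\le Y/g^2$. Put
\[
u=\log(\xi_1/\xi_2)=\log(n_1/n_2)+k\log(b/a).
\]
If $(a',b')$ is another such pair, then $a'b$ and $ab'$ are distinct positive integers, and the smaller is at most $Y/g^2$. So the corresponding values of $u$ differ by at least $\log(1+g^2/Y)\ge g^2/(2Y)$.

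Since $|\xi_1-\xi_2|/|\xi_1\xi_2|^{1/2}=2|\sinh(u/2)|\ge|u|$, we have $\omega\le H/(X|u|)$. Set aside the least positive and the greatest negative value of $u$. By the spacing, the other values contribute
\[
\ll\frac HX\cdot\frac Y{g^2}\log2Y.
\]
For the two values set aside we use $|\xi_1-\xi_2|=|n_1b^k-n_2a^k|/(gab)^k\ge(g/Y)^k$, which gives
\[
\omega\le\big(X|\xi_1-\xi_2|\big)^{-1/k}\le X^{-1/k}\,Y/g.
\]
Now sum over $g\le\sqrt Y$.
\end{proof}

\subsection{Application of Fourier series}
We have
\[
E_d(x)=\sum_{n\ne0}\frac{e(nH/d^k)-1}{2\pi in}\,e\Big(\frac{nx}{d^k}\Big)
\]
in mean square. Let $d_1=ga$ and $d_2=gb$ with $(a,b)=1$. The frequencies common to $E_{d_1}$ and $E_{d_2}$ have $n_1=ja^k$ and $n_2=jb^k$. So the mean of $E_{d_1}E_{d_2}$ over a period is
\[
\frac1{(ab)^k}\sum_{j\ne0}\frac{\sin^2(\pi jH/g^k)}{\pi^2j^2}=\frac{\Phi(H/g^k)}{(ab)^k}\le\frac H{(gab)^k}.
\]
These means are the coefficients of a positive semidefinite form. Its value at $h$ is the absolutely convergent series $V(H)$, and its value at $h\mathbf 1_{d\le D}$ is $V_D(H)$. Its value at $h\mathbf 1_{d>D}$ is
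\[
\ll H\sum_{g\ge1}g^{-k-2\alpha+2\eta}\Big(\sum_{a>D/g}a^{-k-\alpha+\eta}\Big)^2\ll HD^{-q+3\eta}.
\]
The triangle inequality now gives the second assertion of the proposition.

For the first, truncate each Fourier series at $|n|\le X^{10}$. As $d^k\le X$, Parseval's identity shows that this changes $\|\Delta_D\|^2$ and $V_D(H)$ by $O(1/X)$. Expand the square, and write $\xi_i=n_i/d_i^k$. The terms with $\xi_1=\xi_2$ give $V_D(H)+O(1/X)$. The Fourier coefficient at $\xi=n/d^k$ has size at most $|n|^{-1}\min\{1,|H\xi|^{1/2}\}$, and $|\frac1X\int_X^{2X}e(\xi x)dx|\le\min\{1,|X\xi|^{-1}\}$. So the remaining terms contribute at most
\[
\sum_{0<|n_1|,|n_2|\le X^{10}}\frac1{|n_1n_2|}\sum_{\substack{d_1,d_2\le D\\ \xi_1\ne\xi_2}}|h(d_1)h(d_2)|\,\omega(\xi_1,\xi_2).
\]
Split the inner sum into ranges $Y/2<d_1d_2\le Y$ with $1\le Y\le D^2$. On each, $h(d_1)h(d_2)\ll Y^{-\alpha+\eta}$. Lemma~\ref{lem:space} then bounds the total by $O(X^\eta\mathcal E_1)$. \qed

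\section{Proof of Proposition \ref{prop:large}}\label{sec:large}

The proof of the next lemma is the Hal\'asz--Montgomery argument \cite[Chapter 8]{Mon} with Huxley's subdivision \cite{Hux}.

\begin{lemma}\label{lem:weight}
Let $L,T\ge1$, $A(t)=\sum_{L<d\le2L}a_dd^{-ikt}$ and $S=\sum|a_d|^2$. Let $Z$ be continuous on $[-T,T]$, with $|Z|^2\le U$ and $\int_{-T}^T|Z|^4\le T$. Then
\[
\int_{-T}^T|AZ|^2\,dt\ll\big(LU+T\min\{U,L^{1/4}\}\big)S\log2T.
\]
\end{lemma}

\begin{proof}
Let $\Omega\subset[-T,T]$ be measurable, and let $I=\int_\Omega|A|^2=\sum_da_d\int_\Omega\overline{A(t)}d^{-ikt}dt$. By Cauchy's inequality and $2|A(t)A(t')|\le|A(t)|^2+|A(t')|^2$,
\[
I^2\le S\int_\Omega\int_\Omega\overline{A(t)}A(t')K(t-t')\,dt\,dt'\le SI\sup_{t\in\Omega}\int_\Omega|K(t-t')|\,dt'.
\]
If $\Omega$ has diameter at most $T_0$, then \eqref{eq:K} gives $I\ll S(L\log2T+T_0^{1/2}|\Omega|)$. Cutting a general $\Omega$ into $O(1+T/T_0)$ such pieces, we obtain
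\[
\int_\Omega|A|^2\ll\big(L+LT/T_0+T_0^{1/2}|\Omega|\big)S\log2T.
\]
The set $\Omega_u=\{t:|Z(t)|^2>u\}$ has measure at most $T/u^2$. Taking $T_0=(Lu^2)^{2/3}$, and using \eqref{eq:mvt} when that is better, we find
\[
\int_{\Omega_u}|A|^2\ll\big(L+T\min\{1,(L^{1/4}/u)^{4/3}\}\big)S\log2T.
\]
Integration over $0<u\le U$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:large}]
By the functional equation for $\ell$, the second term of $\mathcal E_2$ equals $X^{2\gamma}(H/X)^{2-2\ell(\gamma)}$, and $0\le\ell(\gamma)\le\frac12$. For $X\le x\le2X$,
\[
\Delta(x)=\sum_{d^k\le3X}h(d)E_d(x)+\frac HX\sum_{d^k\le3X}h(d)\Big\{\frac X{d^k}\Big\}.
\]
The last term is $O(HX^{\gamma-1+\eta})$, whose square is acceptable. The same holds for the term $-H\sum_{d^k>3X}h(d)d^{-k}$ that takes its place in the second normalization. It therefore suffices to bound $\|\sum_dh(d)E_d\|^2$, where from now on $d$ runs over a block $L<d\le2L$, $d^k\le3X$, with $L\ge D$.

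Fix a smooth function $W$, compactly supported in $(0,\infty)$ and equal to $1$ on $[2^{-k},3]$. Put $M=X/L^k$ and
\[
R(x)=\sum_dh(d)\Big\{\frac x{d^k}\Big\}W\Big(\frac x{Md^k}\Big).
\]
Then $\sum_dh(d)E_d(x)=R(x)-R(x+H)$ on $[X,2X]$. For $s=\frac12+it$,
\[
\int_0^\infty R(x)\frac{dx}{x^{s+1}}=\frac{A(t)Z(t)}s,\qquad A(t)=\sum_d\frac{h(d)}{d^{ks}},\qquad Z(t)=s\int_0^\infty\{y\}W\Big(\frac yM\Big)\frac{dy}{y^{s+1}}.
\]
Write $R=R_0+R_1$, where $R_0$ is the part $|t|\le X/H$ of the inverse Mellin transform. By Cauchy's inequality and then Plancherel's theorem,
\begin{align}
\Big\|\sum_dh(d)E_d\Big\|^2&\ll\frac{H^2}X\int_0^\infty|R_0'(x)|^2dx+X\int_0^\infty|R_1(x)|^2\frac{dx}{x^2}\notag\\
&\ll\frac{H^2}X\int_{|t|\le X/H}|AZ|^2dt+X\int_{|t|>X/H}|AZ|^2\frac{dt}{t^2}
\ll\sum_{\substack{T=2^jX/H\\ j\ge0}}\frac X{T^2}\int_{-T}^T|AZ|^2dt.\label{eq:planch}
\end{align}

For $0<\Re w<1$ we have $\int_0^\infty\{y\}y^{-w-1}dy=-\zeta(w)/w$ \cite[(2.1.5)]{Titch}. The transform $\widetilde W(z)=\int_0^\infty W(y)y^{z-1}dy$ decays rapidly on vertical lines. So Mellin inversion gives, for any fixed $0<c<1$,
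\[
Z(t)=-\frac s{2\pi i}\int_{(c)}\frac{\zeta(w)}w\widetilde W(w-s)M^{w-s}dw\ll M^{c-\frac12}\int_{\mathbb R}\frac{|\zeta(c+it+iv)|}{(1+|v|)^3}\,dv.
\]
With $c=\gamma$ we get $|Z(t)|^2\ll M^{2\gamma-1}T^{2\ell(\gamma)+\eta}$ for $|t|\le T$. With $c=\frac12$, H\"older's inequality and \eqref{eq:fourth} give $\int_{-T}^T|Z|^4\ll T^{1+\eta}$. On the Lindel\"of hypothesis, $c=\frac12$ also gives $Z(t)\ll T^\eta$.

Apply Lemma~\ref{lem:weight} to $Z/(CT^\eta)$ with $C$ large. Here $S\ll L^{-q+\eta}$ and $L^{1-q}M^{2\gamma-1}=X^{2\gamma-1}$, so
\[
\int_{-T}^T|AZ|^2dt\ll(XT)^\eta\big(TL^{\tau-q}+X^{2\gamma-1}T^{2\ell(\gamma)}\big).
\]
Insert this in \eqref{eq:planch}. The terms decrease geometrically from $T=X/H$, and $L^{\tau-q}\le D^{\tau-q}$. The sum is therefore $O(X^\eta\mathcal E_2)$.
\end{proof}

\section{Proof of Proposition \ref{prop:main}}\label{sec:main}

For $0<\sigma<1$, integration by parts and \cite[(2.1.6)]{Titch} give
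\[
\int_0^\infty\Phi(y)\frac{dy}{y^{s+1}}=\frac2s\int_0^\infty\Big(\frac12-\{y\}\Big)\frac{dy}{y^s}=\frac{2\zeta(s-1)}{s(s-1)}.
\]
By \eqref{eq:V} and \eqref{eq:euler}, it follows that $\int_0^\infty V(y)y^{-s-1}dy=F(s)$ for $\rho<\sigma<1$. For $T\ge1$, Mellin inversion then yields
\[
\frac1{\sqrt\pi}\int_{\mathbb R}V(He^{v/T})e^{-v^2}dv=\frac1{2\pi i}\int_{(3/4)}F(s)H^se^{s^2/4T^2}ds.
\]
Take $c=\rho+1/(4\log H)<1$. Since $|\Phi(y)-\Phi(y')|\le|y-y'|^c$, we have
\[
|V(He^{v/T})-V(H)|\le H^c|e^{v/T}-1|^c\sum_g|G(g)|g^{-kc}\ll H^\rho(\log H)^m\,T^{-\rho}e^{|v|}.
\]
Hence
\begin{equation}\label{eq:mellin}
V(H)=\frac1{2\pi i}\int_{(3/4)}F(s)H^se^{s^2/4T^2}ds+O\big((H/T)^\rho(\log H)^m\big).
\end{equation}
For $-1\le\sigma\le3/4$, the functional equation gives $\zeta(s-1)\ll(1+|t|)^{3/2-\sigma}$.

\medskip
\noindent\emph{Part} (a). Take $T=H^\kappa$, and move the line to $\sigma=\rho-\frac1{2k}+\eta$, with $\eta$ chosen so that $\sigma\ne0$. The pole at $\rho$ gives the main term, up to $O(H^{\rho+\eta}T^{-2})$. The pole at $0$, if we cross it, gives $O(1)$. By \eqref{eq:fourth} and \eqref{eq:ell}, the new integral is
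\[
\ll H^\sigma\int_{\mathbb R}\frac{|\zeta(\frac12+k\eta+ikt)|^m}{(1+|t|)^{1/2+\sigma}}e^{-t^2/4T^2}dt
\ll(H/T)^\sigma\,T^{\frac12+\frac16\max\{0,m-4\}+\eta}.
\]
Our choice of $\kappa$ makes $T^{\frac12+\frac16\max\{0,m-4\}}=(H/T)^{1/(2k)}$. So every error is $O((H/T)^\rho H^\eta)$, as required.

\medskip
\noindent\emph{Part} (b). We use the Selberg--Delange contour \cite[Chapter II.5]{Ten}. Take $T=(\log 2H)^{(N+2)/\rho}$, so that the error in \eqref{eq:mellin} is acceptable. For a small constant $c_0>0$, the classical zero-free region lets us move the line to the curve $\sigma=\rho-c_0/\log(|t|+3)$, together with a Hankel loop that joins the curve to the circle $|s-\rho|=c_0/(2\log H)$.

On the curve, $\zeta(ks+2\alpha)\ll\log(|t|+3)$, so $F(s)\ll1$. Splitting at $|t|=T\log H$, we see that the curve contributes $O(H^\rho e^{-\sqrt{\log H}})$. On the loop,
\[
F(s)e^{s^2/4T^2}=\sum_{0\le j\le N}F_j\,(s-\rho)^{j-m}+O\big(|s-\rho|^{N+1-m}+T^{-2}|s-\rho|^{-m}\big).
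\]
By Hankel's formula, the $j$-th term contributes $\lambda_jH^\rho(\log H)^{m-1-j}+O(H^{\rho-c_0/2})$. The remainder contributes $O(H^\rho(\log H)^{m-2-N})$. \qed

\section{Proof of the main theorems and the corollary}\label{sec:proofs}

Let $\alpha<1$ with $\alpha\ne\frac12$, and put $\rho_+=\max\{\rho,0\}$. From \eqref{eq:V} we have $V(H)\ll H^{\rho_++\eta}$. So Propositions~\ref{prop:small} and~\ref{prop:large} and the triangle inequality give
\begin{equation}\label{eq:master}
\Var_f(X;H)=V(H)+O\Big(X^\eta\big(\mathcal E_1+\mathcal E_2+\sqrt{H^{\rho_+}\mathcal E_2}\,\big)\Big).
\end{equation}
To choose $D$, we need three properties of $\theta$:
\begin{equation}\label{eq:theta}
\theta\ge1-\frac1k,\qquad
\frac1\theta\ge(1-\rho_+)\frac{k+1-\tau}{q-\tau},\qquad
\Big(\frac1\theta-1\Big)\big(1-2\ell(1-\gamma)\big)\ge2\gamma-\rho_+.
\end{equation}

\noindent\emph{Case 1: the Lindel\"of hypothesis holds.} Here $1/\theta-1=2\gamma-\rho_+\le1/k$, which gives the first and third. The second is an equality if $\alpha<\frac12$, and follows from $q\ge k$ if $\alpha>\frac12$.

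\smallskip
\noindent\emph{Case 2: $\alpha<\frac12$, unconditionally.} Here $1/\theta-1=(3q+k)/(k(4q-1))$. The first property reduces to $k^2\le q(k+3)$, which holds as $q\ge k-1$. The second is an equality. The third reduces to
\[
\ell(1-\gamma)\,(4+3/k-6\gamma)\le\gamma.
\]
This follows from \eqref{eq:ell}, since $3/k\le\min\{6\gamma,\frac32\}$ and $(8\gamma-1)(\frac{11}2-6\gamma)=18\gamma-48(\gamma-\frac13)^2-\frac16$.

\smallskip
\noindent\emph{Case 3: $\alpha>\frac12$, unconditionally.} Here $1/\theta-1=6\gamma/(3-2\gamma)$ and $k\gamma<\frac12$. Thus $\theta\ge(3k-1)/(3k+2)\ge1-1/k$. The second property reduces to $k\gamma\le9/16$, and the third to $\ell(1-\gamma)\le\gamma/3$.

\medskip
Now let $2\le H\le X^{\theta-\epsilon}$. Write $X=H^{1/\theta}Q$, so that $Q\ge X^{\epsilon/\theta}$, and choose
\[
D=H^{(1-\rho_+)/(q-\tau)}Q^{1/(3k)}.
\]
The first inequality in \eqref{eq:theta} gives $H/X+X^{-1/k}\le2H^{1-1/\theta}Q^{-1/k}$. The second gives $D^k\le X$ and, as $2-2\alpha=k+1-q$, also $D^{2-2\alpha}\le H^{1/\theta-1+\rho_+}Q^{2/(3k)}$. Using the third for the last term of $\mathcal E_2$, we obtain
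\[
\mathcal E_1\le2H^{\rho_+}Q^{-1/(3k)},\qquad\mathcal E_2\le H^{\rho_+}\big(Q^{-(q-\tau)/(3k)}+Q^{-2/3}\big).
\]
Put $c=\min\{2,q-\tau\}/(6k)$. The error in \eqref{eq:master} is then $O(H^{\rho_+}X^{\eta-c\epsilon/\theta})$. Since $X\ge H^{1/\theta}$, we conclude that
\begin{equation}\label{eq:final}
\Var_f(X;H)=V(H)+O(H^{\rho_+-\delta})\qquad\text{for every fixed }\delta<c\epsilon/\theta^2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}]
For $k=2$ we have $c\ge\frac1{16}$ and $\theta\le\frac23$, so $c/\theta^2>\frac18$. For $k=3$ we have $c\ge\frac7{72}>\frac1{12}$, and for $k\ge4$ we have $c=\frac1{3k}$. Thus \eqref{eq:final} holds with $\delta=\delta_{k,\epsilon}$. Proposition~\ref{prop:main}(a) now proves the theorem whenever $\delta_{k,\epsilon}<\rho\kappa$, and so for all sufficiently small $\epsilon$.

As for the numerical bound, \eqref{eq:eps} implies $\delta_{k,\epsilon}<\rho\min\{\frac1{10},\frac3{3+km}\}$. This is at most $\rho\kappa$ unless $m=1$ and $k\ge10$. Lemma~\ref{lem:extra} covers that case.
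\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Combine \eqref{eq:final} with Proposition~\ref{prop:main}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
If $\alpha<1$, then $c>1/(8k)$, so \eqref{eq:final} holds with $\delta=\epsilon/(8k)$. If $\alpha\ge1$, then \eqref{eq:size} also holds with any $\alpha'\in(\frac12,1)$ in place of $\alpha$. Choose $\alpha'$ with $\theta(k,\alpha')\ge1-\epsilon/2$, and apply the previous case with $\epsilon/2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Apply Theorem~\ref{thm1} with $h=\mu$, for which $B(1)=\prod_p(1-p^{-1})(1+p^{-1}-2p^{-k})$.
\end{proof}

\section{Appendix}

\subsection{Comparison of exponents}\label{sec:compare}
We check that $\theta$ is never smaller than the corresponding exponent of \cite{DD}. For $\alpha\ge1$ there is nothing to prove, and for $k=2$, $\alpha<\frac12$ the exponents coincide.

Let $k\ge3$ and $\alpha<\frac12$. The unconditional exponents are
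\[
e(k,\alpha)=\frac{4q-1}{4q}\Big(1+\frac{k(2-\nu)}{2(k-\nu)}\Big)^{-1},\qquad\theta=\frac{4q-1}{4q}\Big(1+\frac3{4k}\Big)^{-1},
\]
where $\nu>0$ solves $(k-2)q\nu^2=(2k-\frac52+5\alpha)(k-\nu)$. Then $(k-2)\nu^2\le2(k-\nu)$, which forces $\nu<\frac53$. Hence $\frac{k(2-\nu)}{2(k-\nu)}>\frac k{6k-10}>\frac3{4k}$, and $e(k,\alpha)<\theta$. The conditional exponent of \cite{DD} is $g(k)=(y-1)/(2y-k)$, with $y=\sqrt{2k^2-4k+1}$. It is less than $k/(k+1)$ exactly when $y>k-1/(k-1)$. This holds because $y=\sqrt7$ for $k=3$, and $y>k$ for $k\ge4$.

Let $\frac12<\alpha<1$. Then $\widehat e(k,\alpha)\le(1+84\gamma/29)^{-1}$, which is at most $\theta$ if $\gamma\le\frac{13}{28}$. Otherwise $k=1$ and $\alpha<\frac{15}{28}$, and then $\widehat e(1,\alpha)\le\frac{8\alpha-1}{17-16\alpha}<\frac25<\theta$. On the Lindel\"of hypothesis, $\widehat g(1,\alpha)=\theta$ and $\widehat g(2,\alpha)=\frac{2+\alpha}4\le\frac1{2-\alpha}=\theta$. For $k\ge3$ one has $\widehat g(k,\alpha)=\nu/(2\nu-2\alpha)$, where now $\nu>0$ solves $(k-2)\nu^2=4\alpha(k-\nu)$. The inequality $\widehat g\le\theta$ is equivalent to $\nu\ge\nu_0:=2\alpha k/(k-2+2\alpha)$. It holds because $\nu_0\le2$, so that $(k-2)\nu_0^2\le2(k-2)\nu_0=4\alpha(k-\nu_0)$.

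\subsection{The numerical bound for $\epsilon$}
The next lemma is not needed for Theorem~\ref{thm1} with $\epsilon$ sufficiently small. With it, \eqref{eq:eps} contains the explicit range given in the remark after \cite[Theorem 2.1]{DD}.

\begin{lemma}\label{lem:extra}
If $m=1$ and $k\ge10$, then Proposition~\ref{prop:main}(a) holds with $\kappa=\min\{\frac1{10},\frac3{k+3}\}$.
\end{lemma}

\begin{proof}
Let $\phi_Y(t)=t^{-2\alpha}\Phi((Y/t)^k)$. By \eqref{eq:euler}, $V(H)=\sum_nb_nn^{-2\alpha}\sum_g\phi_{H^{1/k}/n}(g)$. Also $\int_0^\infty\phi_Y$ is a constant times $Y^{1-2\alpha}$, and $\sum|b_n|n^{-9/10}<\infty$. So it suffices to show that
\[
\sum_{g\ge1}\phi_Y(g)-\int_0^\infty\phi_Y(t)\,dt\ll L_0^{1-2\alpha},\qquad L_0:=Y^{1-\kappa}.
\]
The resulting coefficient of $H^\rho$ must be $\lambda_0$, by Proposition~\ref{prop:main}.

The bound is trivial for $Y\le1$. For $Y>1$, put $L_1=Y^{1-2/(3k)}\ge L_0$. On $(0,L_0]$, the sum and the integral are both $O(L_0^{1-2\alpha})$. On $(L_1,\infty)$, their difference is bounded in terms of the total variation of $\phi_Y$, and is $\ll L_1^{-2\alpha}Y^{2/3}\le L_0^{1-2\alpha}$.

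Cut $(L_0,L_1]$ into dyadic blocks contained in $(L,2L]$, and put $P=(Y/L)^k\ge Y^{2/3}$. For any interval $J\subset(L,2L]$ and $n\ge1$, the third derivative test \cite[Theorem 5.11]{Titch} gives
\[
\sum_{g\in J}e\big(n(Y/g)^k\big)\ll L^{1/2}(nP)^{1/6}+L(nP)^{-1/6}.
\]
The corresponding integral is $O(L/P)$. Now use $\Phi(y)=\frac16-\sum_{n\ge1}(\pi n)^{-2}\cos2\pi ny$ and partial summation. The block contributes
\[
\ll L^{1/2-2\alpha}P^{1/6}+L^{1-2\alpha}P^{-1/6}.
\]
The first term decreases geometrically with $L$. At $L=L_0$ it is at most $L_0^{1-2\alpha}$, because there $P=Y^{k\kappa}\le L_0^3$. The second term increases geometrically, and is at most $Y^{1-2\alpha-1/9}\le L_0^{1-2\alpha}$.
\end{proof}

\end{document}
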